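\documentclass[12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\St}{\mathcal{S}}
\newcommand{\hi}{\bar{s}}
\newcommand{\lo}{\underline{s}}

\title{Ordered Probabilistic Choice and the\\ Fr\'echet-Hoeffding Lower Bound: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chambers, Masatlioglu and Yildiz characterize the ordered choice data that the Fr\'echet-Hoeffding lower bound identifies. We give a short, self-contained proof of both directions of their result. The bound is attained exactly when any two threshold events from different choice sets are disjoint or cover the population. If choice is random in at least three choice sets, a single disjoint pair forces every pair to be disjoint. So all pairs are disjoint or all pairs cover, and these are the two 1-mistake models in the characterization. The same argument proves Dall'Aglio's theorem for arbitrary distributions on the real line.

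(JEL: C02, D01)
\end{abstract}

\tableofcontents

\section{Introduction}

An analyst who observes choice frequencies from several choice sets sees only the marginals of a distribution over choice types. When alternatives are ordered, \citet{CMY} (henceforth CMY) propose to recover that distribution by applying a copula to the cumulative frequencies. The Fr\'echet-Hoeffding upper bound can be applied to any data. The lower bound is more demanding, because it may assign negative weights to some types.

For which data are all the weights nonnegative? The main characterization in CMY, their Proposition~3, gives the answer. Either choice is random in at most two choice sets, or the whole population is within one mistake of a single extreme type. Their proof of necessity works with individual types. An inclusion-exclusion formula shows that the support is an antichain for strict dominance. A counting argument then limits how two types can differ, and two successive case analyses, each following four types, locate the extreme type.

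Our proof works with events. A \emph{cut} is the part of the population that chooses above a given threshold in a given choice set, provided that this part is neither nobody nor everybody. There are two steps. First, the formula for the lower bound is the equality case of the union bound. It says that any two cuts from different choice sets are disjoint or cover the population. In particular, neither contains the other. Second, disjointness spreads. Suppose that $A$, $B$ and $C$ are cuts from three different choice sets and that $A$ is disjoint from $B$. Some type lies in $B$ but not in $C$. That type is in neither $A$ nor $C$, so these two cuts do not cover, and they must be disjoint too.

This observation replaces the analysis of the support. The proof needs no rectangle inequality, no induction on the number of choice sets, and no prior result on copulas or countermonotonicity. The two extreme types come out of one dichotomy, and the first step also delivers sufficiency.

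\subsection*{Related literature}

The result is not new; our contribution is the proof. As CMY note, its counterpart for real random variables is due to \citet[Lemma~2 and Theorem~3]{DA}. \citet[Chapter~3]{Joe} gives a textbook account. \citet{DD} study the resulting distributions under the name \emph{mutual exclusivity}, and \citet[Theorem~4.1]{CL} prove its equivalence with pairwise countermonotonicity. \citet{PW}, \citet{LLW} and \citet{Mo} quote the structural result from this earlier work. We rely on their accounts of Dall'Aglio and of Cheung and Lo, and CMY's is the only earlier proof with which we have compared ours line by line.

Several ingredients are familiar. Lemma~\ref{l:union} is the known equivalence between attaining the lower bound and pairwise countermonotonicity \citep[see][Theorem~3.3]{PW}, stated for events and proved directly. For two events, see \citet[Proposition~2.4]{PDW}. The coupling used for two choice sets goes back to \citet{Ho} and \citet{Fr}. The standard objection to countermonotonicity in three dimensions is that two variables which both oppose a third move together \citep[see, e.g.,][Section~1]{Mo}. Lemma~\ref{l:spread} applies this idea to single events, where it yields the entire classification. With one cut per choice set, that lemma is a familiar fact about cross-free families, which can be read off their tree representation \citep{EG}. None of these results is assumed below.

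\section{Ordered Probabilistic Choice and the Lower Bound}

\subsection{Preliminaries}

We use the setting of CMY. A finite set $X$ of alternatives carries a strict linear order $\vartriangleright$, the \textbf{reference order}, with weak version $\trianglerighteq$. The \textbf{choice sets} are nonempty sets $S_i\subseteq X$, indexed by $i\in N=\{1,\dots,n\}$. A \textbf{choice type} is an element $s=[s_1,\dots,s_n]$ of $\St=\prod_{i\in N}S_i$, and $s\trianglerighteq t$ means that $s_i\trianglerighteq t_i$ for all $i$.

A \textbf{probabilistic choice function} (pcf) $\rho$ specifies a probability distribution $\rho_i$ on each $S_i$. Its cumulative probabilities are
\[
P_i(x)=\sum_{y\in S_i:\,x\trianglerighteq y}\rho_i(y),\qquad x\in S_i.
\]
A \textbf{representation} of $\rho$ is a probability distribution $\pi$ on $\St$ with marginals $\rho_1,\dots,\rho_n$.

Among the alternatives with $\rho_i(x)>0$, let $\hi_i$ be the best and $\lo_i$ the worst. This defines two \textbf{extreme types}, $\hi$ and $\lo$. We call $S_i$ \textbf{active} if $\hi_i\neq\lo_i$, that is, if no alternative is chosen from it with probability one. A type $t$ is \textbf{within one mistake} of a type $c$ if $t_i\neq c_i$ for at most one $i$.

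\subsection{Identification}

The Fr\'echet-Hoeffding (FH) lower bound is $W(u_1,\dots,u_n)=\max\{\sum_i u_i+1-n,\,0\}$.

\begin{definition}
A pcf $\rho$ is \textbf{identified} by $W$ if it has a representation $\pi$ such that
\begin{equation}\label{e:W}
\pi(\{t: s\trianglerighteq t\})=W\big(P_1(s_1),\dots,P_n(s_n)\big)\qquad\text{for all }s\in\St.
\end{equation}
\end{definition}

Such a representation is unique, since cumulative probabilities determine a distribution.

\section{The Empirical Content of the Lower Bound}

The following is Proposition~3 of CMY.

\begin{proposition}\label{p:main}
A pcf $\rho$ is identified by $W$ if and only if at least one of the following holds.
\begin{itemize}
\item[I.] For some $c\in\{\hi,\lo\}$, there is a representation of $\rho$ supported on types within one mistake of $c$.
\item[II.] At most two choice sets are active.
\end{itemize}
Moreover, any representation as in I satisfies \eqref{e:W}.
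\end{proposition}

The proof is in Section~\ref{s:proof}. Condition I describes a population in which each member departs from a common type at most once, and all departures go in the same direction. It can be checked directly on the data.

\begin{corollary}\label{c:test}
Suppose that at least three choice sets are active. Then $\rho$ is identified by $W$ if and only if $\sum_{i\in N}(1-\rho_i(c_i))\leq 1$ for some $c\in\{\hi,\lo\}$.
\end{corollary}

\begin{proof}
Fix any type $c$. For $x\in S_i\setminus\{c_i\}$, exactly one type within one mistake of $c$ chooses $x$ from $S_i$. A representation supported on such types must give it weight $\rho_i(x)$, which leaves $1-\sum_i(1-\rho_i(c_i))$ for $c$. These weights have the required marginals, so they form a representation exactly when the last one is nonnegative. Now apply Proposition~\ref{p:main}.
\end{proof}

Proposition~2 of CMY also follows. Let $c_i$ be the best element of $S_i$. The computation above is the first part of that result. For the second, note that a type in the support that agrees with $c$ at $i$ also agrees with $\hi$ at $i$, so I holds.

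\begin{example}
Let each $\rho_i$ be uniform. With two choice sets of three alternatives each, II holds, while I fails because $\sum_i(1-\rho_i(c_i))=4/3$. With three choice sets of two alternatives each, the sum is $3/2$ and $\rho$ is not identified by $W$. In the latter case every type is within one mistake of $\hi$ or of $\lo$, so it matters in I that one $c$ serves the whole population.
\end{example}

\section{Other Marginals}

The argument does not depend on the finiteness of $X$. Let $\mu_1,\dots,\mu_n$ be probability distributions on $\mathbb{R}$ with distribution functions $F_1,\dots,F_n$. Let $a_i=\inf\{x:F_i(x)>0\}$ and $b_i=\sup\{x:F_i(x)<1\}$, which may be infinite.

\begin{proposition}[\citealp{DA}]\label{p:real}
Suppose that at least three of the $\mu_i$ are not point masses. Then $W(F_1(x_1),\dots,F_n(x_n))$ is a distribution function on $\mathbb{R}^n$ if and only if
\[
\sum_{i\in N}\mu_i\big((a_i,\infty)\big)\leq 1
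\qquad\text{or}\qquad
\sum_{i\in N}\mu_i\big((-\infty,b_i)\big)\leq 1.
\]
\end{proposition}

The proof is in Section~\ref{s:real}.

\section{Conclusion}

The FH lower bound leaves each pair of cuts two options: to be disjoint or to cover. With two active choice sets, different pairs may take different options, and the data are unrestricted. A third active choice set forces a common option on all pairs. This explains both the exception in II and the two directions of mistakes in I.

\section{Proof of Proposition \ref{p:main}}\label{s:proof}

Given a representation $\pi$ of $\rho$, let $T=\{t\in\St:\pi(t)>0\}$. For $x\in S_i$, let
\[
U_i(x)=\{t\in T:t_i\vartriangleright x\},\qquad\text{so that}\qquad \pi(U_i(x))=1-P_i(x).
\]
We call $U_i(x)$ a \textbf{cut} with index $i$ if it is neither empty nor $T$, that is, if $\hi_i\vartriangleright x\trianglerighteq\lo_i$. Such a cut exists exactly when $S_i$ is active. Two cuts with different indices are \textbf{partners} and form a \textbf{pair}. A pair \textbf{covers} if its union is $T$.

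A type $t\in T$ lies in some cut with index $i$ exactly when $t_i\neq\lo_i$ (take $x=\lo_i$). It lies outside some cut with index $i$ exactly when $t_i\neq\hi_i$ (take $x=t_i$). Hence
\begin{align}
\text{every pair is disjoint}&\iff\text{every $t\in T$ is within one mistake of $\lo$},\label{e:lo}\\
\text{every pair covers}&\iff\text{every $t\in T$ is within one mistake of $\hi$}.\label{e:hi}
\end{align}
The first lemma puts identification in the same terms.

\begin{lemma}\label{l:union}
A representation satisfies \eqref{e:W} if and only if each pair is disjoint or covers.
\end{lemma}

\begin{proof}
Subtracting both sides of \eqref{e:W} from $1$ gives
\[
\pi\Big(\bigcup_{i\in N}U_i(s_i)\Big)=\min\Big\{\sum_{i\in N}\pi(U_i(s_i)),\ 1\Big\}.
\]
The left side never exceeds either entry of the minimum. So equality holds at $s$ exactly when the sets $U_i(s_i)$ are pairwise disjoint or have union $T$.

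If this is so for every $s$, consider a pair $U_i(s_i),U_j(s_j)$ and put $s_k=\hi_k$ for $k\neq i,j$. The other sets are then empty, so the pair is disjoint or covers. Conversely, suppose that each pair is disjoint or covers, and fix $s$. If two of the sets $U_i(s_i)$ meet, then one of them is $T$ or they form a pair that covers. Either way the union is $T$.
\end{proof}

The second lemma shows that all pairs behave alike.

\begin{lemma}\label{l:spread}
Suppose that at least three choice sets are active and that each pair is disjoint or covers. Then every pair is disjoint or every pair covers.
\end{lemma}

\begin{proof}
We claim that \emph{a cut disjoint from one of its partners is disjoint from all of them.} Let $A$ and $B$ be disjoint cuts with indices $i\neq j$, and let $C$ be any cut with a third index. The set $B\setminus C$ is nonempty, since otherwise $B\cap C=B\neq\emptyset$ and $B\cup C=C\neq T$. It lies outside $A\cup C$, so $A$ and $C$ do not cover and are therefore disjoint. At least one such $C$ exists. Repeating the argument with $C$ in place of $B$ shows that $A$ is also disjoint from every cut with index $j$. This proves the claim.

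If some pair does not cover, it is disjoint. Let $A$ be one of its members, with index $i$. By the claim, each cut with an index other than $i$ is disjoint from $A$, and hence, by the claim again, from all of its own partners. Every pair contains such a cut.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Suppose that a representation satisfies \eqref{e:W} and that II fails. By the two lemmas, every pair is disjoint or every pair covers. By \eqref{e:lo} and \eqref{e:hi}, I holds.

Conversely, a representation as in I satisfies \eqref{e:W} by \eqref{e:lo}, \eqref{e:hi} and Lemma~\ref{l:union}.

Finally, suppose that II holds, say with $S_k$ inactive for all $k>2$. For $u\in(0,1)$, let $q_k(u)$ be the worst $x\in S_k$ with $P_k(x)\geq u$, so that $q_k(u)\vartriangleright x$ exactly when $u>P_k(x)$. For $u$ uniform on $(0,1)$, the distribution of $[q_1(u),q_2(1-u),\dots,q_n(1-u)]$ therefore represents $\rho$. Any pair has the form $U_1(x),U_2(y)$, and its members correspond to the events $u>P_1(x)$ and $u<1-P_2(y)$. These two intervals are disjoint or have union $(0,1)$, so Lemma~\ref{l:union} gives \eqref{e:W}.
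\end{proof}

\section{Proof of Proposition \ref{p:real}}\label{s:real}

Let $Y$ be a random vector with marginals $\mu_i$, and let $T$ be the sample space. The cuts are now the events $\{Y_i>x\}$ with $0<F_i(x)<1$. They exist exactly when $\mu_i$ is not a point mass, in which case we call $i$ active. Read all relations between events up to null sets. Then both lemmas hold with the same proofs, except that we let $s_k\to\infty$ where we previously put $s_k=\hi_k$.

For active $i$, every $x\in(a_i,b_i)$ gives a cut, and every cut has $a_i\leq x<b_i$. So $\{Y_i>a_i\}$ is the union of the cuts with index $i$, and $\{Y_i<b_i\}$ is the union of their complements. Rational thresholds suffice in both unions, so only countably many null sets are involved. For inactive $i$, both events are null. Thus every pair is disjoint exactly when the events $\{Y_i>a_i\}$ are pairwise disjoint, and every pair covers exactly when the events $\{Y_i<b_i\}$ are pairwise disjoint.

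If $W(F_1,\dots,F_n)$ is the distribution function of some $Y$, then $Y$ has marginals $\mu_i$. By the lemmas, one of these two families of events is pairwise disjoint, so its probabilities sum to at most one.

Conversely, suppose that the numbers $p_i=\mu_i((a_i,\infty))$ sum to at most one. At least three are positive, so each $p_i<1$, and hence each $a_i$ is finite. With probability $p_i$, draw $Y_i$ from $\mu_i$ conditioned on $(a_i,\infty)$ and put $Y_j=a_j$ for all $j\neq i$. With the remaining probability, put $Y=(a_1,\dots,a_n)$. Then $Y$ has marginals $\mu_i$ and every pair is disjoint, so its distribution function is $W(F_1,\dots,F_n)$ by Lemma~\ref{l:union}. Under the second inequality, the same construction with $b_i$ and $(-\infty,b_i)$ makes every pair cover, and Lemma~\ref{l:union} applies again. \qed

\end{document}
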